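\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathbf V}
\newcommand{\Orb}{\mathcal O_{\bar\omega}}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability and instability of Bessel flows in a disk]{Stability and instability of Bessel flows of the incompressible Euler equation in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each Dirichlet eigenvalue $j_{n,k}^2$ of the unit disk gives a linear space $\V_{n,k}$ of explicit steady solutions of the two-dimensional Euler equation. G.~Wang proved that the flows in $\V_{1,1}$ are orbitally stable in $L^p$ and left the higher spaces open. We show that orbital stability holds throughout $\V_{n,k}$ if and only if $(n,k)$ is $(0,1)$ or $(1,1)$: every other space contains an open cone of nonlinearly unstable flows. In $\V_{1,1}$ we prove a H\"older stability estimate for every $1<p<\infty$. Its exponent is $\min\{p/2,2/p\}$ for nonradial flows and $\min\{p/2,2p/(2p+1),2/p\}$ for radial ones. These exponents are the best that conservation of energy, impulse and vorticity distribution allows.
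\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec1}

Since the work of Arnold \cite{A} and Burton \cite{Bu}, the main way of proving that a steady ideal plane flow is stable has been to show that it extremizes a combination of conserved quantities. When this is done by compactness, one gets no bound on how far a perturbed flow can move. The method also says nothing about flows that are not extremizers. In this paper we address both points for a family of explicit flows in a disk.

Let $D$ be the unit disk, with polar coordinates $(r,\theta)$, and let $\G$ be the inverse of the Dirichlet Laplacian $-\Delta$ on $D$. The Euler equation in vorticity form is
\begin{equation}\label{vor}
\partial_t\omega+\mathbf v\cdot\nabla\omega=0,\qquad \mathbf v=\nabla^\perp\G\omega,\qquad \nabla^\perp:=(\partial_{x_2},-\partial_{x_1}).
\end{equation}
Bounded initial vorticity generates a unique global weak solution, the Yudovich solution, which is smooth when the datum is smooth \cite{Y,MP2}. It conserves the distribution function of $\omega$, as well as the energy and the impulse
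\[
E(\omega):=\frac12\int_D\omega\,\G\omega\,d\x,\qquad I(\omega):=\int_D|\x|^2\omega\,d\x .
\]
We write $\mathcal R_\omega$ for the set of functions equimeasurable with $\omega$, and $\mathcal O_\omega$ for the set of rotations of $\omega$ about the origin. The norm and the distance in $L^p(D)$ are $\|\cdot\|_p$ and $\dist_p$. A steady solution $\bar\omega$ is \emph{orbitally stable in $L^p$} if
\[
\sup_{t\in\mathbb R}\dist_p(\omega(t),\Orb)\to0\quad\text{as}\quad\|\omega(0)-\bar\omega\|_p\to0
\]
along Yudovich solutions.

Let $J_n$ be the Bessel function of the first kind of order $n$, and let $j_{n,k}$ be its $k$-th positive zero. For $n\ge0$, $k\ge1$ and $\mu=j_{n,k}$, let $\V_{n,k}$ be the space of functions
\begin{equation}\label{form}
\bar\omega=aJ_0(\mu r)+bJ_n(\mu r)\cos(n\theta+\beta),\qquad a,b,\beta\in\mathbb R,
\end{equation}
where we take $b=0$ if $n=0$. These functions satisfy $\bar\omega=\mu^2\G\bar\omega+aJ_0(\mu)$, so they are steady. We abbreviate $j:=j_{1,1}$ and $\V:=\V_{1,1}$. The elements of $\V$ with $a=0$ are the truncated Lamb dipoles.

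The flows in $\V_{0,1}$ are radially monotone, and they are stable by \cite{Bu}. G.~Wang \cite{W} proved that every element of $\V$ is orbitally stable in $L^p$ for $1<p<\infty$. He left open the case $n\ge2$ or $k\ge2$, even for radial flows. His theorem has since been extended in two directions.
\begin{itemize}
\item[(1)] F.~Wang, G.~Wang and Zuo \cite{WWZ} proved orbital stability for steady flows $\bar\omega=g(\G\bar\omega)$ with $0\le g'\le j^2$. This does not reach the higher spaces.
\item[(2)] F.~Wang and G.~Wang \cite{WW} proved that, in $\V$, a perturbation of small size $\varepsilon$ in $L^2$ stays within $O(\varepsilon)$ of the orbit if $b\neq0$, and within $O(\varepsilon^{1/2})$ if $b=0$. They point out the difficulty of obtaining an estimate for $p\ne2$.
\end{itemize}

Our first result determines the spaces for which the theorem of \cite{W} holds.

\begin{theorem}\label{thm1}
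Let $1<p<\infty$. All elements of $\V_{n,k}$ are orbitally stable in $L^p$ if and only if $(n,k)=(0,1)$ or $(n,k)=(1,1)$.
\end{theorem}

The instability is of a strong kind. Call $\bar\omega$ \emph{strongly unstable} if there are $\varepsilon_0>0$ and $\varphi\in C^\infty(\bar D)$ such that, for all small $\delta>0$, the solution of \eqref{vor} with initial vorticity $\bar\omega+\delta\varphi$ satisfies
\[
\dist_1(\omega(t),\Orb)\ge\varepsilon_0\quad\text{at some time }t=O(|\log\delta|).
\]
This excludes orbital stability in every $L^p$, $1\le p\le\infty$.

\begin{theorem}\label{thm2}
Let $(n,k)\ne(0,1),(1,1)$. There is $\kappa=\kappa(n,k)>0$ such that the flow \eqref{form} is strongly unstable in each of the following cases:
\begin{itemize}
\item[(1)] $(n,k)\neq(2,1)$ and $|b|<\kappa|a|$;
\item[(2)] $(n,k)=(2,1)$ and $0<|b|<\kappa|a|$;
\item[(3)] $n=1$ and $|a|<\kappa|b|$.
\end{itemize}
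\end{theorem}

In particular, among the axisymmetric eigenfunctions $J_0(j_{0,k}r)$ and the dipolar eigenfunctions $J_1(j_{1,k}r)\cos\theta$, exactly those with $k=1$ are orbitally stable.

We next give the rate of stability in $\V$.

\begin{definition}
A pair $(\omega_0,\omega_1)$ of functions in $L^p(D)$ is \emph{admissible} if $\omega_1\in\mathcal R_{\omega_0}$, $E(\omega_1)=E(\omega_0)$ and $I(\omega_1)=I(\omega_0)$.
\end{definition}

Thus $(\omega(0),\omega(t))$ is admissible for every Yudovich solution and every $t$. For $\bar\omega\in\V$ put
\[
\alpha:=\begin{cases}
\min\left\{\dfrac p2,\dfrac2p\right\}&\text{if $\bar\omega$ is not radial},\\[3mm]
\min\left\{\dfrac p2,\dfrac{2p}{2p+1},\dfrac2p\right\}&\text{if $\bar\omega$ is radial}.
\end{cases}
\]

\begin{theorem}\label{thm3}
Let $1<p<\infty$ and $\bar\omega\in\V$. There is $C=C(p,\bar\omega)$ such that every admissible pair satisfies
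\[
\dist_p(\omega_1,\Orb)\le C(\varepsilon^\alpha+\varepsilon),\qquad \varepsilon:=\dist_p(\omega_0,\Orb).
\]
In particular, this bound holds for Yudovich solutions, uniformly in time.
\end{theorem}

\begin{theorem}\label{thm4}
Let $1<p<\infty$ and $\bar\omega\in\V\setminus\{0\}$. There are $c>0$ and admissible pairs in $\mathcal R_{\bar\omega}$, with $\varepsilon=\dist_p(\omega_0,\Orb)$ positive and arbitrarily small, such that $\dist_p(\omega_1,\Orb)\ge c\,\varepsilon^\alpha$.
\end{theorem}

For $p=2$ and radial $\bar\omega$, the exponent $1/2$ of \cite{WW} is thus improved to the optimal value $4/5$. In the radial case the middle exponent is the smallest for $3/2\le p\le1+\sqrt2$.

\begin{remark}
Two questions remain open. First, Theorem \ref{thm2} does not decide the stability of each individual element of the higher spaces. Among the radial elements, the only undecided ones are the multiples of $J_0(j_{2,1}r)$, which have no growing mode (Remark \ref{rkexc}). Second, Theorem \ref{thm4} concerns admissible pairs. We do not claim that these pairs lie on a common Euler trajectory.
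\end{remark}

The proofs draw on several earlier ideas. In Theorem \ref{thm3}, the use of energy, enstrophy and impulse to locate a point of $\V$ follows \cite{WW}; see \cite{El} for the torus. We add a truncation, and in the radial case a convex Casimir whose second derivative blows up at the boundary value of the vorticity. Stability of monotone vortices through the impulse is classical \cite{MP1}, and quantitative versions are given in \cite{Le,CL}.

For radial flows, the growing modes come from Pontryagin's theorem, which also underlies the index theory of Lin and Zeng \cite{LZ}. The resulting condition is of the same kind as Lin's criteria for shear and rotating flows \cite{L1}. In $\V_{2,1}$ the radial flow has a neutral translation mode, and we show that any small elliptical deformation couples it to a critical layer and destabilizes the flow. The mechanism is that of the Fermi golden rule. For the dipoles we combine operators introduced by Lin \cite{L2} with a comparison of even and odd Morse indices, in the spirit of Grillakis \cite{Gr}. A related study of the Taylor--Green vortex is \cite{CCDV}. That a growing mode implies nonlinear instability was shown in \cite{BGS} under a condition on the Lyapunov exponent, and in \cite{L3} without it. We need an orbital version, which we prove by an invariant cone argument of the type used in \cite{He}.

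This paper is organized as follows. Section \ref{sec2} collects the tools. Theorems \ref{thm3} and \ref{thm4} are proved in Sections \ref{sec3} and \ref{sec4}. In Section \ref{sec5} we find the growing modes, and in Section \ref{sec6} we deduce Theorems \ref{thm1} and \ref{thm2}.

\section{Preliminaries}\label{sec2}

We write $A\asymp B$ if $A/B$ lies between two positive constants, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(D)$. The following facts can be found in \cite{Wat}.

\begin{lemma}\label{bessel}
One has
\[
(s^nJ_n)'=s^nJ_{n-1},\qquad (s^{-n}J_n)'=-s^{-n}J_{n+1},\qquad s(J_{n-1}+J_{n+1})=2nJ_n .
\]
The positive zeros are simple and satisfy $j_{n,k}<j_{n+1,k}<j_{n,k+1}$. Moreover $j_{2,1}<j_{0,2}$ and $j_{1,2}>7$.
\end{lemma}

In particular $j_{0,1}<j_{1,1}<j_{2,1}$ are the three smallest of the numbers $j_{n,k}$. The recurrences also give
\begin{equation}\label{cubic}
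(sJ_1^3)'=3sJ_0J_1^2-2J_1^3,\qquad I(J_0(jr))=-4\pi j^{-2}J_2(j)\ne0 .
\end{equation}

For $f\in L^2(D)$ let $f^\circ$ be $f$ minus its mean, and set
\[
Q(f):=\|f^\circ\|_2^2-j^2\langle f^\circ,\G f^\circ\rangle .
\]

\begin{lemma}\label{gap}
$Q(f)\asymp\dist_2(f^\circ,\V)^2$ for $f\in L^2(D)$.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.1]{W}, the elements of $\V$ have mean zero, and $\langle f,\G f\rangle\le j^{-2}\|f\|_2^2$ for mean-zero $f$, with equality exactly on $\V$. Since $\G$ is compact and positive, the lemma follows from the spectral theorem, as in \cite{WW}.
\end{proof}

Now let $\bar\omega\in\V_{n,k}$ and $\mu=j_{n,k}$. Put
\[
T:=\mu^{-2}\nabla^\perp\bar\omega\cdot\nabla,\qquad L:=1-\mu^2\G .
\]
The vector field in $T$ is the velocity of $\bar\omega$. It is smooth, divergence free and tangent to $\partial D$. Hence $T$, with its natural domain, is skew-adjoint on $L^2(D;\mathbb C)$. The linearization of \eqref{vor} at $\bar\omega$ is $\partial_t\xi=\mathcal A\xi$, where
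\[
\mathcal A:=-TL=-T+\mathcal K,\qquad \mathcal K:=\mu^2T\G .
\]
The operator $\mathcal K$ is compact. We call $\bar\omega$ \emph{spectrally unstable} if $\mathcal A$ has an eigenvalue with positive real part.

\begin{lemma}[Pontryagin \cite{Po}; see {\cite[Chapter IX]{Bo}}]\label{pont}
Let $T$ be a skew-adjoint operator on a complex Hilbert space. Let $L$ be bounded, self-adjoint and boundedly invertible, with a negative spectral subspace of finite, nonzero dimension. Then $-TL$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\ge0$ and a corresponding eigenvector $\xi$ with $\langle L\xi,\xi\rangle\le0$.
\end{lemma}

Indeed, $iTL$ is self-adjoint for the indefinite product $\langle L\cdot,\cdot\rangle$. Pontryagin's theorem provides a finite-dimensional, maximal nonpositive invariant subspace on which the spectrum lies in a prescribed one of the two closed half-planes.

Finally, we use Hardy's inequality on a bounded interval: if $s\ge1$ is an integer and $f\in H^s$ vanishes at $h_0$, then
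\begin{equation}\label{hardy}
\|f/(h-h_0)\|_{H^{s-1}}\le C\|f\|_{H^s}.
\end{equation}

\section{Proof of Theorem \ref{thm3}}\label{sec3}

Since $\|\omega_1\|_p=\|\omega_0\|_p$, the theorem is trivial if $\bar\omega=0$ or $\varepsilon\ge1$. After a rotation we may therefore assume that $\bar\omega\ne0$ and $\varepsilon=\|\omega_0-\bar\omega\|_p\le1$. Put
\[
e:=\varepsilon^{\min\{1,\,p/2\}} .
\]

\begin{lemma}\label{nearV}
There is $v\in\V$ such that
\[
\|\omega_1-v\|_p\le C\varepsilon^{\min\{p/2,\,2/p\}},\qquad |I(v)-I(\bar\omega)|+\big|\|v\|_2-\|\bar\omega\|_2\big|\le Ce .
\]
If $p\ge2$, then also $\|\omega_1-v\|_2\le C\varepsilon$.
\end{lemma}

\begin{proof}
Let $K=\|\bar\omega\|_\infty+1$. For $i=0,1$ write $\omega_i=\omega_i^\flat+\omega_i^\sharp$, where $\omega_i^\flat$ is the truncation of $\omega_i$ to $[-K,K]$. Then $\omega_1^\flat\in\mathcal R_{\omega_0^\flat}$ and $\omega_1^\sharp\in\mathcal R_{\omega_0^\sharp}$. We have $|\omega_0^\sharp|\le|\omega_0-\bar\omega|$, and $|\omega_0-\bar\omega|\ge1$ wherever $\omega_0^\sharp\ne0$. Also $|\omega_0^\flat-\bar\omega|\le\min\{|\omega_0-\bar\omega|,2K\}$. Hence
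\[
\|\omega_i^\sharp\|_p\le\varepsilon,\qquad \|\omega_i^\sharp\|_1\le\varepsilon^p\le e^2,\qquad\|\omega_0^\flat-\bar\omega\|_2\le Ce .
\]
Since $\G$ maps $L^p$ into $L^\infty$,
\[
|E(\omega_i)-E(\omega_i^\flat)|\le\|\omega_i^\sharp\|_1\|\G\omega_i^\flat\|_\infty+C\|\omega_i^\sharp\|_p^2\le Ce^2,
\qquad |I(\omega_i)-I(\omega_i^\flat)|\le e^2 .
\]
So $\omega_0^\flat$ and $\omega_1^\flat$ have the same mean and the same $L^2$ norm, and their energies and impulses differ by $O(e^2)$.

Because $\G1=(1-r^2)/4$, the number $Q(f)$ is a polynomial in the mean of $f$, $\|f\|_2^2$, $E(f)$ and $I(f)$. With Lemma \ref{gap} this gives
\[
Q(\omega_1^\flat)\le Q(\omega_0^\flat)+Ce^2\le Ce^2 .
\]
The mean of $\omega_1^\flat$ is $O(e)$, so there is $v\in\V$ with $\|\omega_1^\flat-v\|_2\le Ce$. The bounds on $I(v)$ and $\|v\|_2$ follow.

As $\V$ is finite-dimensional, $\|\omega_1^\flat-v\|_\infty\le C$. Thus $\|\omega_1^\flat-v\|_p$ is at most $Ce$ for $p\le2$, and at most $Ce^{2/p}$ for $p\ge2$. Adding $\omega_1^\sharp$ finishes the proof.
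\end{proof}

\subsection{Nonradial flows}
Let $(a,b)$ and $(a',b')$ be the coefficients of $\bar\omega$ and $v$ in \eqref{form}, with $b>0$ and $b'\ge0$. By \eqref{cubic}, the bound on $I(v)$ gives $|a'-a|\le Ce$. The bound on $\|v\|_2$ then gives $|b'^2-b^2|\le Ce$, so $|b'-b|\le Ce/b$. Hence $\dist_p(v,\Orb)\le Ce\le C\varepsilon^\alpha$, and Lemma \ref{nearV} proves the theorem in this case.

\subsection{Radial flows}
Dividing by $a$, we may assume $\bar\omega=J_0(jr)=w(\rho)$, where $\rho=r^2$. We have $-w'(\rho)=jJ_1(jr)/(2r)\asymp1-\rho$. So $w$ is decreasing and
\begin{equation}\label{wdiff}
|w(\rho)-w(\rho')|\asymp|\rho-\rho'|\,(2-\rho-\rho'),\qquad\rho,\rho'\in[0,1].
\end{equation}
Let $\Psi$ be a convex $C^1$ function with $\Psi'=-w^{-1}$ on $[w(1),w(0)]$ and with $\Psi'$ constant on each side of this interval. Define
\[
\mathcal B(\omega):=\int_D B(\omega)\,d\x,\qquad B(\omega):=\int_{\bar\omega}^{\omega}\big(\Psi'(s)-\Psi'(\bar\omega)\big)\,ds\ge0 .
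\]
Since $\Psi'(\bar\omega)=-|\x|^2$, the functional $\mathcal B(\omega)$ differs from $\int_D\Psi(\omega)\,d\x+I(\omega)$ by a constant. Therefore $\mathcal B(\omega_1)=\mathcal B(\omega_0)$.

\begin{lemma}\label{breg}
$\mathcal B(\omega_0)\le C\varepsilon^{2\gamma}$, where $\gamma:=\min\{p/2,\,2p/(2p+1)\}$.
\end{lemma}

\begin{proof}
Put $\xi=\omega_0-\bar\omega$ and $y=1-|\x|^2$. The last factor in \eqref{wdiff} is at least $\max\{1-\rho,|\rho-\rho'|\}$. Hence
\[
B(\omega_0)\le C\min\{|\xi|,\ |\xi|^{3/2},\ \xi^2/y\}.
\]
If $p\le3/2$, this is at most $C|\xi|^p$, and we are done.

Let $p>3/2$ and $\ell=\varepsilon^{p/(2p+1)}$. By H\"older's inequality, the layer $\{y<\ell\}$ contributes at most $C\varepsilon^{3/2}\ell^{1-3/(2p)}$. If $p\le2$, then $B(\omega_0)\le C|\xi|^py^{3-2p}$, so the region $\{y\ge\ell\}$ contributes at most $C\varepsilon^p\ell^{3-2p}$. If $p>2$, this region contributes at most
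\[
C\varepsilon^2\|1/y\|_{L^{p/(p-2)}(\{y\ge\ell\})}\le C\varepsilon^2\ell^{-2/p}.
\]
Each of the three bounds equals $C\varepsilon^{4p/(2p+1)}$.
\end{proof}

Let $\hat\omega_i$ be the truncation of $\omega_i$ to $[w(1),w(0)]$. On this interval $\Psi''\ge c>0$, so
\[
c\|\hat\omega_1-\bar\omega\|_2^2\le2\mathcal B(\omega_1)\le C\varepsilon^{2\gamma}.
\]
Also $\|\omega_1-\hat\omega_1\|_p=\|\omega_0-\hat\omega_0\|_p\le\varepsilon$. It follows that
\[
\|\omega_1-\bar\omega\|_{\min\{p,2\}}\le C\varepsilon^\gamma .
\]
For $p\le2$ this is the assertion. For $p>2$, Lemma \ref{nearV} now gives $\|v-\bar\omega\|_2\le C\varepsilon^\gamma$. All norms on $\V$ are equivalent, so $\|\omega_1-\bar\omega\|_p\le C(\varepsilon^{2/p}+\varepsilon^\gamma)$. This proves Theorem \ref{thm3}. \qed

\section{Proof of Theorem \ref{thm4}}\label{sec4}

On $\mathcal R_{\bar\omega}$ we have $Q=\|\bar\omega\|_2^2-2j^2E$. So two rearrangements of $\bar\omega$ form an admissible pair if they have the same $Q$ and the same $I$.

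The space $\V$ is finite-dimensional and consists of analytic functions. Hence, for any fixed nonempty open set $U\subset D$,
\begin{equation}\label{supp}
\dist_p(\xi,\V)\asymp\|\xi\|_p\qquad\text{for all }\xi\in L^p(D)\text{ vanishing on }U.
\end{equation}
Indeed, $\|v\|_p\le C\|v\|_{L^p(U)}\le C\|\xi-v\|_p$ for $v\in\V$.

\subsection{Nonradial flows}
For $0<\beta\le\pi$ and $0<m\le1/4$, let $\omega_{\beta,m}$ be obtained from $\bar\omega$ by rotating the annulus $\{1/2<r<1/2+m\}$ through the angle $\beta$. This is a rearrangement with the same impulse as $\bar\omega$. By \eqref{supp} and Lemma \ref{gap},
\[
\dist_p(\omega_{\beta,m},\Orb)\asymp\beta m^{1/p},\qquad Q(\omega_{\beta,m})\asymp\beta^2m .
\]
For small $\beta$, the intermediate value theorem gives $m\asymp\beta^2$ with $Q(\omega_{\pi,m})=Q(\omega_{\beta,1/4})$. These two functions form an admissible pair, and their distances from $\Orb$ are comparable to $\beta^{2/p}$ and $\beta$. Taking the pair in its two orders gives the exponents $p/2$ and $2/p$.

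\subsection{Radial flows}
Again let $\bar\omega=J_0(jr)=w(\rho)$, and put $d(\omega):=I(\omega)-I(\bar\omega)$. To \emph{swap} two disjoint intervals of equal length in $(0,1)$ means to interchange the values of $w$ on them by translation in $\rho$. This produces a rearrangement of $\bar\omega$. We first construct the final states.

\begin{lemma}\label{match}
There are $\kappa_0,c>0$ with the following property. If $0<q_0\le\kappa_0d_0$ and $d_0^2\le\kappa_0q_0$, then some $\omega_1\in\mathcal R_{\bar\omega}$ satisfies
\[
Q(\omega_1)=q_0,\qquad d(\omega_1)=d_0,\qquad\|\omega_1-\bar\omega\|_p\ge c\big(d_0^{1/2}+q_0^{1/p}\big).
\]
\end{lemma}

\begin{proof}
For small $m>0$, let $\bar\omega+\zeta_m$ be obtained by swapping $(0,m)$ and $(1/4,1/4+m)$. Then $|\zeta_m|\asymp1$ on a set of area $2\pi m$, and $\zeta_m=0$ elsewhere.

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For small $h>0$, let $\Phi_h$ be the time-$h$ map of the field $\nabla^\perp\big(x_2\,\chi((1-r)/h)\big)$. It preserves area and depends continuously on $h$. On $\{r\le1-3h\}$ it is the translation by $h\mathbf e_1$, and it maps the rest of $D$ into $\{r\ge1-4h\}$. Set
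\[
\omega^{h,m}:=(\bar\omega+\zeta_m)\circ\Phi_h\in\mathcal R_{\bar\omega}.
\]
Since $\bar\omega-w(1)=O((1-r)^2)$ and $\nabla\bar\omega=O(1-r)$, we have, uniformly in $D$,
\begin{equation}\label{expand}
\omega^{h,m}=\bar\omega+h\,\partial_{x_1}\bar\omega+\zeta_m(\cdot+h\mathbf e_1)+O(h^2).
\end{equation}
The function $\partial_{x_1}\bar\omega=-jJ_1(jr)\cos\theta$ belongs to $\V$. So Lemma \ref{gap} and \eqref{supp} give
\[
c\,m-Ch^4\le Q(\omega^{h,m})\le C(m+h^4).
\]
Next, a change of variables and the fact that $\bar\omega$ has mean zero give
\begin{align*}
d(\omega^{h,m})&=\int_D\big(|\x-h\mathbf e_1|^2-|\x|^2\big)\big(\bar\omega-w(1)\big)\,d\x+O(h^3+m)\\
&=\pi|w(1)|h^2+O(h^3+m).
\end{align*}

Consider the rectangle $K^{-1}\le h^2/d_0\le K$, $K^{-1}\le m/q_0\le K$. Choose $K$ large and then $\kappa_0$ small; note that $d_0\le\kappa_0^2$. Then $d-d_0$ has opposite signs on the two sides where $h$ is constant, and $Q-q_0$ has opposite signs on the two sides where $m$ is constant. By the Poincar\'e--Miranda theorem, both vanish at some point of the rectangle. At that point, \eqref{expand} gives $\|\omega^{h,m}-\bar\omega\|_p\ge c(h+m^{1/p})$, as required.
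\end{proof}

For the initial state take $\omega_0=w\circ\tau$, where $\tau$ is a product of disjoint swaps inside $(1-\ell,1)$. Put $\xi=\omega_0-\bar\omega$. Since $\tau$ is a measure-preserving involution and $w$ is decreasing,
\[
d(\omega_0)=\frac\pi2\int_0^1|\tau(\rho)-\rho|\,|\xi|\,d\rho .
\]
By \eqref{wdiff}, $|\xi|\le C\ell|\tau(\rho)-\rho|$. With \eqref{supp} this gives
\[
Q(\omega_0)\asymp\|\xi\|_2^2\le C\ell\,d(\omega_0).
\]
Fix $\ell$ so small that $Q(\omega_0)\le\kappa_0d(\omega_0)$. We make three choices of $\tau$, depending on a small parameter $t$. The sizes below follow from \eqref{wdiff}.
\begin{itemize}
\item[(a)] Swap $(1-\ell,1-\ell+t)$ and $(1-t,1)$. Then $\varepsilon\asymp t^{1/p}$ and $d\asymp Q\asymp t$.
\item[(b)] Swap $(1-2t,1-t)$ and $(1-t,1)$. Then $\varepsilon\asymp t^{2+1/p}$, $d\asymp t^4$ and $Q\asymp t^5$.
\item[(c)] Cut $(1-\ell,1)$ into an even number of intervals of length $t$, and swap them in adjacent pairs. Then $\varepsilon\asymp t$ and $d\asymp Q\asymp t^2$.
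\end{itemize}
In each case $d^2\le\kappa_0Q$ for small $t$. So Lemma \ref{match} gives $\omega_1$ such that $(\omega_0,\omega_1)$ is admissible. The norm $\|\omega_1-\bar\omega\|_p$ is at least a constant multiple of $\varepsilon^{p/2}$, $\varepsilon^{2p/(2p+1)}$ and $\varepsilon^{2/p}$, respectively. This proves Theorem \ref{thm4}. \qed

\section{Spectral instability}\label{sec5}

\begin{lemma}\label{open}
The set of spectrally unstable elements of $\V_{n,k}$ is open. It is invariant under rotations and under multiplication by nonzero real numbers.
\end{lemma}

\begin{proof}
Invariance under rotations and positive multiples is clear. Each $\bar\omega\in\V_{n,k}$ is even under some reflection, and this reflection conjugates $\mathcal A$ to $-\mathcal A$. This handles negative multiples.

A number $\lambda$ with $\operatorname{Re}\lambda>0$ is an eigenvalue of $\mathcal A$ if and only if
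\[
F(\lambda):=1-(\lambda+T)^{-1}\mathcal K
\]
is not invertible. By the analytic Fredholm theorem these points are isolated. Let $\lambda_0$ be one of them, and let $\bar\omega_\nu\to\bar\omega$ in $\V_{n,k}$. Then $\mathcal K_\nu\to\mathcal K$ in norm. The flows converge, so $(\lambda+T_\nu)^{-1}\to(\lambda+T)^{-1}$ strongly. Since $\mathcal K$ is compact, $F_\nu\to F$ in norm, locally uniformly in $\lambda$.

Hence $F_\nu^{-1}$ is uniformly bounded on a small circle around $\lambda_0$ for large $\nu$. Suppose that infinitely many $\bar\omega_\nu$ were not spectrally unstable. For these $\nu$ the maximum principle would bound $F_\nu(\lambda_0)^{-1}$ uniformly. Then $F(\lambda_0)$ would be invertible, a contradiction.
\end{proof}

\subsection{Radial flows}
For $\bar\omega=J_0(\mu r)$ we have $T=\Omega(r)\partial_\theta$, where
\[
\Omega(r)=\frac{J_1(\mu r)}{\mu r},\qquad\Omega'(r)=-\frac{J_2(\mu r)}r .
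\]
Let $m\ne0$ and $\G\xi=\phi(r)e^{im\theta}$. The equation $\mathcal A\xi=-imc\,\xi$ is Rayleigh's equation
\begin{equation}\label{ray}
-(\Omega-c)\Delta_m\phi=\mu^2\Omega\phi,\qquad\Delta_m:=\partial_r^2+r^{-1}\partial_r-m^2r^{-2},
\end{equation}
with $\phi(1)=0$. By a solution of \eqref{ray} we always mean one with $\phi e^{im\theta}\in H^2(D)$. Thus $\phi\in C[0,1]\cap C^1(0,1]$ and $\phi(0)=0$. For $|m|=1$ there is the classical solution
\[
g:=r(\Omega-c),
\]
which comes from translation invariance (cf.\ \cite{SR}). It satisfies $-\Delta_1g=\mu^2r\Omega$.

\begin{lemma}\label{rayl}
Let $\phi$ solve \eqref{ray}.
\begin{itemize}
\item[(1)] If $|m|\ge2$, $c\in\mathbb R\setminus\{0\}$ and $\phi(1)=0$, then $\phi\equiv0$.
\item[(2)] If $|m|\ge2$, $\mu=j_{2,1}$, $c\neq0$ and $\Omega(1)<c<\Omega(0)$, then $\phi\equiv0$. No boundary condition is needed here.
\item[(3)] If $|m|=1$, $\mu=j_{2,1}$, $c\in\mathbb C$, $\phi(1)=0$ and $\phi\not\equiv0$, then $c=\Omega(1)$ and $\phi$ is a multiple of $g$.
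\end{itemize}
\end{lemma}

\begin{proof}
The Wronskian $W=r(g\phi'-g'\phi)$ satisfies
\[
W'=(m^2-1)\,g\phi/r .
\]
Since $W'$ is bounded, $W$ has a limit at $0$. This limit is $0$, because $g=O(r)$ and $\phi'\in L^2(r\,dr)$.

(1) We may take $\phi$ real. As $c\ne0$ and $\Delta_m\phi$ is square integrable, $\phi$ vanishes at every zero of $\Omega-c$ in $(0,1]$. Suppose $\phi\not\equiv0$, and let $(r_1,r_2)$ be a maximal interval on which $\phi\ne0$. Then $g\ne0$ on this interval. After changing signs we may assume $\phi,g>0$ there. Then $W(r_1)\ge0\ge W(r_2)$, while $W$ is strictly increasing. This is a contradiction.

(2) For $\mu=j_{2,1}$ we have $\Omega'<0$ in $(0,1)$. So $\Omega-c$ has a single zero $r_c$, and it is simple. The argument of (1) gives $\phi=0$ on $(0,r_c]$, hence $\phi'(r_c)=0$. For $r>r_c$, equation \eqref{ray} gives $|\phi''(r)|\le C\max_{[r_c,r]}|\phi'|$. By Gronwall's inequality $\phi\equiv0$.

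(3) Here $W\equiv0$, so $\phi/g$ is locally constant where $g\neq0$. The function $g$ has at most one zero in $(0,1)$, and it is simple. Since $\phi$ is $C^1$, it is a multiple of $g$ on the whole interval. Hence $g(1)=0$.
\end{proof}

\begin{proposition}\label{prad}
If $\mu>j_{2,1}$, then $J_0(\mu r)$ is spectrally unstable.
\end{proposition}

\begin{proof}
Take $m=2$ if $J_2(\mu)\ne0$, and $m=3$ otherwise. By interlacing, $j_{m,1}<\mu$ and $J_m(\mu)\neq0$ in both cases. On the invariant space of functions $f(r)e^{im\theta}$, the eigenvalues of $L$ are $1-\mu^2/j_{m,i}^2$. So Lemma \ref{pont} applies there and gives an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\ge0$. It is not zero, because $T$ and $L$ are injective on this space. It is not a nonzero imaginary number, by Lemma \ref{rayl}(1).
\end{proof}

\begin{remark}\label{rkexc}
The flow $J_0(j_{2,1}r)$ is not spectrally unstable. The mode $m=0$ is stationary, and the modes $m=\pm1$ are covered by Lemma \ref{rayl}(3). On the modes $|m|\ge2$ we have $L\ge0$. An eigenvector with $\operatorname{Re}\lambda>0$ satisfies $\langle L\xi,\xi\rangle=0$, so there it would satisfy $L\xi=0$, which is impossible.
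\end{remark}

\subsection{The space $\V_{2,1}$}

\begin{proposition}\label{p21}
Let $\mu=j_{2,1}$. For all sufficiently small $b\ne0$, the flow
\[
\bar\omega_b=J_0(\mu r)+bJ_2(\mu r)\cos2\theta
\]
is spectrally unstable.
\end{proposition}

\begin{proof}
Write $T_b=T_0+bT'$ for the transport operator of $\bar\omega_b$, so that $T_0=\Omega\partial_\theta$. Suppose that $\bar\omega_b$ is not spectrally unstable along a sequence $b\to0$, $b\ne0$. We pass to subsequences freely.

The space of odd functions, $f(-\x)=-f(\x)$, is invariant under $T_b$ and $L$. On it $L$ is invertible and has negative directions, because $j_{1,1}<\mu<\min\{j_{1,2},j_{3,1}\}$. Lemma \ref{pont} therefore gives $\sigma_b\in\mathbb R$ and odd $\xi_b$ with $\|\xi_b\|_2=1$ and
\begin{equation}\label{eig}
T_b\eta_b=i\sigma_b\xi_b,\qquad\langle\eta_b,\xi_b\rangle\le0,\qquad\text{where }\ \phi_b:=\G\xi_b,\ \ \eta_b:=\xi_b-\mu^2\phi_b .
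\end{equation}

\emph{Step 1: the limit is the translation mode.}
Let $\xi_b\rightharpoonup\xi$ in $L^2$. Since $\mu^2\langle\G\xi_b,\xi_b\rangle\ge1$ and $\G$ is compact, $\xi\ne0$. Testing \eqref{eig} with a smooth function not orthogonal to $\xi$ shows that $\sigma_b$ is bounded. So $\sigma_b\to\sigma$ and $T_0L\xi=i\sigma\xi$. Here $\sigma\ne0$, because $T_0$ and $L$ are injective on odd functions.

Apply Lemma \ref{rayl}(1) and (3) to the Fourier modes of $\xi$, with $c=\sigma/m$. Since $\Omega(1)=J_1(\mu)/\mu<0$, exactly one mode is present, and it is $m=1$ or $m=-1$. Taking complex conjugates if necessary, we obtain $\sigma=\Omega(1)$ and $\G\xi=Cg\,e^{i\theta}$. Since $-\Delta_1g-\mu^2g=\mu^2cr$, this means
\begin{equation}\label{etalim}
\eta_b\rightharpoonup L\xi=C_0\,re^{i\theta},\qquad C_0\neq0 .
\end{equation}
As $\Omega(1)<\sigma/3<0$, there is a unique $r_c\in(0,1)$ with $3\Omega(r_c)=\sigma$. Both $\Omega(r_c)$ and $\Omega'(r_c)$ are nonzero.

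\emph{Step 2: $\eta_b$ is bounded in $H^2(N)$ for some annulus $N$ containing the circle $r=r_c$.}
Near this circle $\nabla\bar\omega_0\ne0$, so the streamlines of $\bar\omega_b$ there are closed curves. Label them by $h$, where $\bar\omega_b=J_0(\mu h)$, and let $\vartheta$ be the normalized travel time from the ray $\theta=0$. Then $T_b=\Omega_b(h)\partial_\vartheta$. As $b\to0$, we have $(h,\vartheta)\to(r,\theta)$ and $\Omega_b\to\Omega$ in $C^\infty$. For the Fourier coefficients in $\vartheta$, equation \eqref{eig} reads
\[
\big(m\Omega_b(h)-\sigma_b\big)\,\eta_{b,m}(h)=\sigma_b\mu^2\phi_{b,m}(h).
\]

Since $m\Omega(r_c)-\sigma=(m-3)\Omega(r_c)$, we have $|m\Omega_b-\sigma_b|\ge c(1+|m|)$ for all $m\ne3$ on a fixed interval around $r_c$. For $m=3$ the factor has one simple zero, with derivative bounded away from $0$. As $\eta_{b,3}\in L^2$, the function $\phi_{b,3}$ vanishes at this zero. By \eqref{hardy},
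\[
\|\eta_b\|_{H^{s-1}}\le C\|\phi_b\|_{H^s},\qquad s=2,3,
\]
on any sufficiently thin band $|h-r_c|<\delta$, with $C$ independent of $b$.

The case $s=2$ bounds $\eta_b$, and hence $\xi_b$, in $H^1$ on such a band. Interior elliptic regularity then bounds $\phi_b$ in $H^3$ on a thinner band. The case $s=3$ gives the claim.

\emph{Step 3: the third harmonic.}
Let $f^{(3)}$ denote the component of $f$ along $e^{3i\theta}$. Put $\chi_b=\phi_b^{(3)}/b\in H^2\cap H^1_0$. By \eqref{eig},
\begin{equation}\label{third}
-(3\Omega-\sigma_b)\Delta\chi_b-3\mu^2\Omega\chi_b=f_b:=i\,(T'\eta_b)^{(3)} .
\end{equation}
The sequence $f_b$ is bounded in $H^{-1}(D)$, and by Step 2 also in $H^1(N)$.

Let $\varsigma\in C_c^\infty(N)$ be radial and equal to $1$ near $r=r_c$. Write
\[
-\Delta\chi_b=F_b+F_b',\qquad F_b':=\frac{(1-\varsigma)f_b}{3\Omega-\sigma_b},\qquad F_b:=\frac{3\mu^2\Omega\chi_b+\varsigma f_b}{3\Omega-\sigma_b}.
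\]
Then $F_b'$ is bounded in $H^{-1}(D)$. Since $\Delta\chi_b\in L^2$, the numerator of $F_b$ vanishes where the denominator does. So \eqref{hardy} gives
\[
\|F_b\|_2\le C\big(\|\chi_b\|_{H^1}+1\big).
\]

Suppose $\|\chi_b\|_{H^1}\to\infty$. The Laplacian of $\chi_b/\|\chi_b\|_{H^1}$ is then the sum of a bounded sequence in $L^2$ and a null sequence in $H^{-1}$. Hence these functions converge strongly in $H^1_0$ to a nonzero element of $H^2$. The limit solves \eqref{ray} with $m=3$ and $c=\sigma/3$, contradicting Lemma \ref{rayl}(1). So $\chi_b$ is bounded in $H^1_0$. Let $\chi$ be a weak limit.

\emph{Step 4: the contradiction.}
By Lemma \ref{bessel},
\[
\big(T'(re^{i\theta})\big)^{(3)}=-i\mu^{-2}\Big((\partial_{x_1}+i\partial_{x_2})\big(J_2(\mu r)\cos2\theta\big)\Big)^{(3)}=\frac{i}{2\mu}\,u,
\]
where $u:=J_3(\mu r)e^{3i\theta}$. By \eqref{etalim}, $f_b$ converges in distributions to $C_1u$ with $C_1\ne0$. In particular $F_b'$ has a smooth limit, so $\chi\in H^2\cap H^1_0$. Passing to the limit in \eqref{third},
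\[
-(3\Omega-\sigma)\Delta\chi-3\mu^2\Omega\chi=C_1u .
\]
Since $-\Delta u=\mu^2u$, the operator on the left maps $u$ to $-\sigma\mu^2u$. Therefore $\chi+C_1u/(\sigma\mu^2)$ gives a solution of \eqref{ray} with $m=3$ and $c=\sigma/3$. By Lemma \ref{rayl}(2) it vanishes identically. At $r=1$ this says $J_3(\mu)=0$, which is false because $\mu<j_{3,1}$.
\end{proof}

\subsection{Higher dipoles}

\begin{proposition}\label{pdip}
Let $\mu=j_{1,k}$ with $k\ge2$. Then $\bar\omega=J_1(\mu r)\sin\theta$ is spectrally unstable.
\end{proposition}

\begin{proof}
We work in the space $X$ of real $L^2$ functions that are even in $x_2$. It is invariant under $T$ and $\G$. Let $R$ be the reflection $x_1\mapsto-x_1$ acting on $X$. It commutes with $\G$ and anticommutes with $T$. Its eigenspaces $X_+$ and $X_-$ consist of the modes $f(r)\cos m\theta$ with $m$ even and $m$ odd, respectively.

Let $P$ be the orthogonal projection of $X$ onto $\ker T$. Each component of a nonzero level set of $\bar\omega$ consists of two mirror-image arcs meeting on the $x_2$-axis. Hence $\ker T\cap X\subset X_+$, and $P=0$ on $X_-$.

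For $\lambda>0$ define
\[
M_\lambda:=1-\mu^2\G^{1/2}\,T(\lambda+T)^{-1}\G^{1/2}.
\]
If $M_\lambda f=0$ with $f\ne0$, then $\xi=\mu^2T(\lambda+T)^{-1}\G^{1/2}f$ satisfies $\G^{1/2}\xi=f$ and $\mathcal A\xi=\lambda\xi$. The operator $RM_\lambda$ is self-adjoint and differs from $R$ by a compact operator. By the spectral theorem for $T$ and the compactness of $\G^{1/2}$, the family $M_\lambda$ extends norm-continuously to $[0,\infty]$, with
\[
M_\infty=1,\qquad M_0=1-\mu^2\G^{1/2}(1-P)\G^{1/2}.
\]

\emph{Step 1: negative directions in $X_-$.}
Let $Z$ be the span of the functions $J_m(j_{m,i}r)\cos m\theta$ with $m$ odd and $j_{m,i}<\mu$. Put $n_-=\dim Z$. Since $M_0=L$ on $X_-$, the operator $M_0$ is negative definite on $Z$.

\emph{Step 2: positive directions in $X_+$.}
Let $Y$ be the orthogonal complement in $X_+$ of the functions $J_m(j_{m,i}r)\cos m\theta$ with $m\ge2$ even and $j_{m,i}\le\mu$. Let $n_+$ be its codimension. We claim that $M_0\ge c>0$ on $Y$.

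The annuli $A_i=\{j_{1,i-1}<\mu r<j_{1,i}\}$, $1\le i\le k$, with $j_{1,0}:=0$, are invariant under the flow. So $P\ge P_0$, where $P_0$ is the projection onto the functions that are constant on each $A_i$. Let $f\in Y$, and write $\phi=\G^{1/2}f\in H^1_0$ as the sum of its radial part $\phi_0$ and a remainder $\phi_1$. Then
\begin{align*}
\langle M_0f,f\rangle={}&\sum_{i=1}^k\int_{A_i}\Big(|\nabla\phi_0|^2-\mu^2(\phi_0-P_0\phi_0)^2\Big)d\x\\
&+\Big(\|\nabla\phi_1\|_2^2-\mu^2\|\phi_1\|_2^2\Big)+\mu^2\|(P-P_0)\phi\|_2^2 .
\end{align*}
On $A_i$ the function $J_0(\mu r)$ is a strictly monotone Neumann eigenfunction. By Sturm's theorem it is the first nonconstant radial one. So each term of the sum is nonnegative. By the definition of $Y$, the middle term is positive unless $\phi_1=0$.

Suppose $\langle M_0f,f\rangle=0$. Then $\phi=c_iJ_0(\mu r)+d_i$ on each $A_i$, and $P\phi=P_0\phi$. Thus $\phi-P_0\phi$ is orthogonal to $\bar\omega^2\mathbf 1_{A_i}\in\ker T$. By \eqref{cubic},
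\[
0=c_i\int_{j_{1,i-1}}^{j_{1,i}}sJ_0J_1^2\,ds=\frac{2c_i}3\int_{j_{1,i-1}}^{j_{1,i}}J_1^3\,ds .
\]
Since $J_1$ has one sign on this interval, $c_i=0$ for all $i$. As $\phi\in H^1_0$, we get $\phi=0$. So $M_0$ is strictly positive on $Y\setminus\{0\}$. The claim follows because $M_0-1$ is compact.

\emph{Step 3: $n_->n_+$.}
By interlacing, for each $m$,
\[
\#\{i:j_{m+1,i}\le\mu\}\le\#\{i:j_{m,i}<\mu\}.
\]
From $J_1(\mu)=0$ and Lemma \ref{bessel} we get $J_2(\mu)\neq0$ and
\[
J_3(\mu)=\frac4\mu J_2(\mu),\qquad J_4(\mu)=\Big(\frac{24}{\mu^2}-1\Big)J_2(\mu).
\]
Since $\mu>7$, these two numbers have opposite signs. So for $m=3$ the two counts have different parity, and the inequality is strict. Summing over odd $m$ gives $n_+<n_-$.

\emph{Step 4: conclusion.}
By Steps 1 and 2, $RM_0$ is uniformly positive on $Y\oplus Z$. The same is then true of $RM_{\lambda_0}$ for some small $\lambda_0>0$.

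Suppose that $M_\lambda$ is injective, hence invertible, for every $\lambda\ge\lambda_0$. Let $X_N$ be the span of the first $N$ Dirichlet eigenfunctions in $X$. The family $\{RM_\lambda-R:\lambda_0\le\lambda\le\infty\}$ is a norm-compact set of compact operators. So, for large $N$, the compression of $RM_\lambda$ to $X_N$ is invertible for all $\lambda\in[\lambda_0,\infty]$. Its number of positive eigenvalues is therefore independent of $\lambda$.

At $\lambda=\infty$ this number is $\dim(X_N\cap X_+)$. At $\lambda_0$ it is at least
\[
\dim\big((Y\cap X_N)\oplus Z\big)\ge\dim(X_N\cap X_+)-n_++n_- .
\]
This contradicts Step 3. Hence $\mathcal A$ has a positive eigenvalue.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec6}

\begin{proposition}\label{pnl}
Every spectrally unstable $\bar\omega\in\V_{n,k}$ is strongly unstable.
\end{proposition}

\begin{proof}
In this proof $\|\cdot\|$ denotes the $L^2$ norm, and $S(t)=e^{t\mathcal A}$.

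\emph{Step 1: the linear flow.}
By Duhamel's formula, $S(1)$ is a compact perturbation of the unitary operator $e^{-T}$. So its spectrum outside the closed unit disk consists of isolated eigenvalues of finite multiplicity. By assumption its spectral radius is $e^\Lambda$ with $\Lambda>0$.

Let $\Pi$ be the Riesz projection for the eigenvalues of modulus $e^\Lambda$. It is real, has finite rank and commutes with $S(t)$. There are $0<\Lambda'<\Lambda''<\Lambda$ such that, for $t\ge0$,
\[
\|S(t)(1-\Pi)\|\le Ce^{\Lambda't},\qquad\|S(-t)\Pi\|\le Ce^{-\Lambda''t}.
\]
Consequently there is $C_1$ such that, for all $\tau\ge0$ and $f\in L^2$, with $y:=\|S(\tau)\Pi f\|$,
\begin{equation}\label{lin}
\|\Pi f\|\le C_1e^{-\Lambda''\tau}y,\qquad\|f\|+\int_0^\tau\|\mathcal KS(t)f\|\,dt\le C_1y+C_1e^{\Lambda'\tau}\|f\| .
\end{equation}

\emph{Step 2: the nonlinear flow on a fixed time interval.}
Let $\omega=\bar\omega+\xi$ be a smooth solution of \eqref{vor} with $\xi(0)=f$. Then $\partial_t\xi+\mathbf v\cdot\nabla\xi=\mathcal K\xi$, so
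\begin{equation}\label{tr}
\|\xi(t)\|\le\|f\|+\int_0^t\|\mathcal K\xi(s)\|\,ds,\qquad\|\xi(t)\|\le e^{Ct}\|f\| .
\end{equation}
We also have $\partial_t\xi=\mathcal A\xi-\nabla^\perp\G\xi\cdot\nabla\xi$.

The adjoint of $\mathcal A$ is $T-\mu^2\G T$, and $\G T$ is bounded on $C^1(\bar D)$. Hence $S(t)^*$ is bounded on $C^1(\bar D)$, locally uniformly in $t$. For $\varphi\in C^1(\bar D)$ and $0\le t\le\tau$,
\[
\big|\langle\xi(t)-S(t)f,\varphi\rangle\big|=\left|\int_0^t\!\!\int_D\xi\,\nabla^\perp\G\xi\cdot\nabla\big(S(t-s)^*\varphi\big)\,d\x\,ds\right|\le C_\tau\|\varphi\|_{C^1}\|f\|^2 .
\]
In addition $\|\xi(t)-S(t)f\|\le C_\tau\|f\|$. A compact operator on $L^2$ is a norm limit of finite sums $\sum\langle\cdot,\varphi_i\rangle\psi_i$ with $\varphi_i\in C^1(\bar D)$. Therefore, for fixed $\tau$,
\begin{equation}\label{weak}
\sup_{0\le t\le\tau}\Big(\|\mathcal K(\xi(t)-S(t)f)\|+\|\Pi(\xi(t)-S(t)f)\|\Big)=o(\|f\|)\quad\text{as }\|f\|\to0 ,
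\end{equation}
uniformly over smooth $f$.

\emph{Step 3: an invariant cone.}
Let $K=2C_1+2$ and $\mathcal C=\{f:\|f\|\le K\|\Pi f\|\}$. Fix $\tau$ so large that
\[
C_1^2Ke^{(\Lambda'-\Lambda'')\tau}\le1,\qquad C_1e^{-\Lambda''\tau}\le1/3 .
\]
For smooth $f\in\mathcal C$, \eqref{lin}--\eqref{weak} give, as $\|f\|\to0$,
\[
\|\xi(\tau)\|\le(C_1+1+o(1))\,y,\qquad\|\Pi\xi(\tau)\|=(1+o(1))\,y,\qquad y\ge3\|\Pi f\| .
\]
So there are $\varepsilon_1,C_2>0$ such that, for smooth $f\in\mathcal C$ with $\|\Pi f\|\le\varepsilon_1$,
\[
\xi(\tau)\in\mathcal C,\qquad2\|\Pi f\|\le\|\Pi\xi(\tau)\|\le C_2\|\Pi f\| .
\]

Since $K>1$, the cone $\mathcal C$ has interior points, so it contains a smooth $\varphi\ne0$. Fix $\epsilon\in(0,\varepsilon_1]$. By iteration, for every small $\delta>0$, the perturbation starting from $\delta\varphi$ enters the set
\[
\mathcal Z:=\{f\in\mathcal C:\epsilon\le\|\Pi f\|\le C_2\epsilon\}
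\]
at a time $O(|\log\delta|)$.

\emph{Step 4: distance from the orbit.}
We have $L\partial_\theta\bar\omega=0$, hence $\Pi\partial_\theta\bar\omega=0$. If $\bar\omega$ is not radial, each $f\in\Orb-\bar\omega$ comes from a rotation through an angle $\beta$ with $|\beta|\le\pi/n$. Then $f=\beta\,\partial_\theta\bar\omega+O(\beta^2)$ and $\|f\|\asymp|\beta|$. Therefore
\[
\|\Pi f\|\le C\|f\|^2\qquad\text{for all }f\in\Orb-\bar\omega ,
\]
and this is trivially true for radial $\bar\omega$.

It follows that $\mathcal Z$ and $\Orb-\bar\omega$ are disjoint if $\epsilon$ is small enough. Both sets are weakly compact in $L^2$, because $\Pi$ has finite rank and the orbit is compact. The $L^1$ norm is weakly lower semicontinuous. So the two sets are at a positive $L^1$ distance $\varepsilon_0$, which does not depend on $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{pnl}, it suffices to prove spectral instability. In case (1) we have $j_{n,k}>j_{2,1}$, and we combine Proposition \ref{prad} with Lemma \ref{open}. Case (2) follows from Proposition \ref{p21}, after a rotation and a scaling. In case (3) we have $k\ge2$, and we combine Proposition \ref{pdip} with Lemma \ref{open}.
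\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The flows in $\V_{0,1}$ are stable by \cite{Bu}, as noted in \cite{W}. Those in $\V_{1,1}$ are orbitally stable by \cite{W}, or by Theorem \ref{thm3}. Every other $\V_{n,k}$ contains a nonempty open cone of strongly unstable flows, by Theorem \ref{thm2}(1) and (2).
\end{proof}

\end{document}
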